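\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A short proof that log canonical thresholds are standardized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Meng, and Xie proved that the log canonical thresholds of a given dimension form a standardized set. We give a short proof of their theorem, including its version with real boundary coefficients. A threshold $t$ close to a first order accumulation point $c$ yields two log Calabi--Yau boundaries on a bounded Fano variety. They differ by a multiple of the divisor of a rational function, and we read off $t-c$ at a pole of this function.
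\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb C$. Given $\Sigma\subset\Rr$, we write $\partial\Sigma$ for its set of accumulation points and $\partial^0\Sigma$ for its closure, and we put $\partial^{j+1}\Sigma:=\partial(\partial^j\Sigma)$. The sets of non-negative and of positive integers are $\Nn$ and $\Nn^+$.

\medskip

\noindent\textbf{Log canonical thresholds}. This paper concerns the way in which the following sets approach their accumulation points.

\begin{defn}
Let $d\in\Nn^+$ and $\Gamma\subset[0,1]$. The set $\lct(d,\Gamma)$ consists of the numbers
$$\lct(X,B;D):=\sup\{t\geq 0\mid (X,B+tD)\text{ is lc}\},$$
where $(X,B)$ is an lc pair of dimension $d$ with coefficients in $\Gamma$, and $D\neq 0$ is an effective $\Qq$-Cartier Weil divisor. We put $\lct(0,\Gamma):=\{0\}$ and $\lct(d):=\lct(d,\{0,1\})$.
\end{defn}

Hacon, M\textsuperscript{c}Kernan, and Xu proved that $\lct(d)$ satisfies the ascending chain condition (ACC) and that $\partial\lct(d)=\lct(d-1)\setminus\{1\}$ \cite[Theorems 1.1, 1.11]{HMX14}. Liu, Meng, and Xie refined this picture by means of the following notion.

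\begin{defn}[{\cite[Definition 1.2]{LMX24}}]
A set $\Sigma\subset\Rr$ is \emph{standardized near} $c\in\Rr$ if
$$\Sigma\cap(c-\delta,c+\delta)\subset\left\{c+\frac bn\;\middle|\; b\in R,\ n\in\Nn^+\right\}$$
for some $\delta>0$ and some finite set $R\subset\Rr$. It is \emph{weakly standardized} if this holds for all $c\in\partial^0\Sigma\setminus\partial^2\Sigma$. It is \emph{standardized} if all the sets $\partial^j\Sigma$, $j\in\Nn$, are weakly standardized and $\partial^j\Sigma=\emptyset$ for $j\gg 0$.
\end{defn}

Our aim is a short proof of their main result.

\begin{thm}[{\textbf{Main Theorem}, \cite[Theorem 1.3]{LMX24}}]\label{thm: main}
The set $\lct(d)$ is standardized for every $d\in\Nn^+$.
\end{thm}

The argument covers the more general boundary coefficients of \cite[Theorem 4.2]{LMX24}, rational or not, and we write it in that generality (Theorem \ref{thm: general}).

\medskip

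\noindent\textbf{Idea of the proof}. Let $c\in\partial\lct(d)\setminus\partial^2\lct(d)$, and let $t>c$ be a nearby threshold. By \cite{HMX14}, $t$ comes from a projective klt pair $(X,B=L+tS)$ with $K_X+B\equiv 0$. We extract \emph{all} divisors of log discrepancy less than a fixed $\epsilon$, lower their coefficients to $1-\epsilon$, lower $t$ to $c$, and run one minimal model program (MMP). It ends with a Mori fiber space $V\to Z$ which is $\epsilon$-lc, so the general fiber is bounded from the outset. A degree count and adjunction show that $Z$ is a point and that exactly one of the divisors of small log discrepancy survives on $V$. As a result, the boundary $B_V$ crepant to $B$ and a bounded complement $B^+$ on $V$ satisfy
\begin{equation}\label{eq: idea}
B_V=B^++\frac{t-c}{r}\divv(\varphi),
\end{equation}
where $\varphi$ is a rational function and $r\in\Nn^+$ does not depend on $t$. Taking log discrepancies at any pole of $\varphi$ \emph{on the original variety $X$} gives the required formula for $t-c$.

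\begin{ex}
For $n\geq 3$, the threshold $t=\frac12+\frac1n$ of the curve $x^2+y^n=0$ comes from $X=\mathbb P^1$ and $B=\frac12[1]+\frac{n-1}{n}[\infty]+t[0]$. Here $c=\frac12$, $V=X$, and $B^+=\frac12[1]+[\infty]+\frac12[0]$. Equation \eqref{eq: idea} holds with $r=1$ and with $\varphi$ the coordinate function. At the pole $\infty$ it reads $\frac1n=t-c$.
\end{ex}

\noindent\textbf{Relation to earlier work}. The deep inputs are the ones used in \cite{LMX24}: the MMP \cite{BCHM10}, the results of \cite{HMX14}, and the boundedness of Fano varieties \cite{Bir21} and of complements \cite{Bir19,HLS19}. No statement of \cite{LMX24} is used, but we keep three of its ideas: passing to a global klt pair, taking a complement at the limit value $c$, and comparing two boundaries on a variety of Picard number one. The study of accumulation points through global pairs and bounded Fano varieties goes back to M\textsuperscript{c}Kernan and Prokhorov \cite{MP04}. Extracting all divisors of small log discrepancy and truncating coefficients at $1-\epsilon$ are devices from the theory of complements, see Prokhorov and Shokurov \cite[Sections 3, 4]{PS09}.

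The simplification comes from two places. First, the eight-step proof of \cite[Theorem 4.2]{LMX24} follows a single divisor of small log discrepancy. The resulting model is known to be bounded only after its Steps 5 and 6, which analyze lc centers and dlt modifications to show that a certain pair is plt. We need none of this analysis. Second, its Steps 7 and 8 treat separately the cases where that divisor lies on $X$ or is exceptional, and the latter case requires a result on log discrepancies of $\epsilon$-plt blow-ups \cite[Lemma 3.4]{LMX24}. The computation at a pole of $\varphi$ replaces both steps and that result. In addition, all our constants are chosen before $t$, so no subsequences are needed. The results of \cite{LMX24} on minimal log discrepancies and canonical thresholds are not considered here.

\section{Preliminaries}

Our terminology is that of \cite{KM98,BCHM10}, except that $a(E,X,B)$ denotes the \emph{log} discrepancy. Prime divisors over $X$ include those on $X$. A pair $(X,B)$ is \emph{$\epsilon$-lc} if $a(E,X,B)\geq\epsilon$ for all of them, and it is \emph{log Fano} if it is projective and klt with $-(K_X+B)$ ample.

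\subsection{Complements}

\begin{thm}[{\cite[Theorem 1.10]{HLS19}}]\label{thm: complement}
Let $d\in\Nn^+$, and let $\Phi\subset[0,1]$ satisfy the descending chain condition (DCC). There is a finite set $\Lambda$, with $\{0,1\}\subset\Lambda\subset[0,1]$, which has the following property. For every log Fano pair $(X,\Delta)$ of dimension at most $d$ with coefficients in $\Phi$, there is an lc pair $(X,B^+)$ such that $B^+\geq\Delta$, $K_X+B^+\equiv0$, and every log discrepancy of $(X,B^+)$ that is at most $1$ lies in $\Lambda$.
\end{thm}

The reference provides $B^+$ as a convex combination $\sum a_iB_i^+$, where the $a_i$ lie in a fixed finite subset of $(0,1]$, each $(X,B_i^+)$ is lc, and $N(K_X+B_i^+)\sim0$ for a fixed $N$. The log discrepancies of $(X,B^+)$ then lie in $\sum\frac{a_i}{N}\Nn$, which gives $\Lambda$. For Theorem \ref{thm: main} alone, $\Phi$ is a rational hyperstandard set, so \cite[Theorem 1.7]{Bir19} suffices and one can take $\Lambda=\frac1N\Nn\cap[0,1]$.

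\subsection{Bounded Fano varieties}

\begin{thm}[{\cite[Theorem 1.1]{Bir21}}]\label{thm: bab}
Let $d\in\Nn^+$ and $\epsilon\in(0,1)$. There is $M\in\Nn^+$ such that every $\epsilon$-lc log Fano pair $(X,\Delta)$ of dimension $1\leq e\leq d$ has a very ample divisor $H$ with $H^e\leq M$ and $-K_X\cdot H^{e-1}\leq M$.
\end{thm}

A well-known covering argument then bounds the torsion of the class group.

\begin{lem}\label{lem: torsion}
In Theorem \ref{thm: bab}, assume that $X$ is $\Qq$-factorial and $\rho(X)=1$. Then $(M^{2d})!\,D\sim0$ for every integral Weil divisor $D\equiv0$ on $X$.
\end{lem}

\begin{proof}
Note that $X$ itself is $\epsilon$-lc and Fano. By the basepoint-free theorem, $D$ has finite order $h$ in the class group. The associated cyclic cover $X'\to X$ is irreducible, has degree $h$, and is \'etale in codimension one. Hence $X'$ is $\epsilon$-lc and Fano \cite[Proposition 5.20]{KM98}. Take $H$ on $X$ and $H'$ on $X'$ as in Theorem \ref{thm: bab}. As $\rho(X)=1$ and $-K_X\cdot H^{e-1}$ is a positive integer,
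$$(-K_X)^e=\frac{(-K_X\cdot H^{e-1})^e}{(H^e)^{e-1}}\geq M^{1-e}.$$
The Hodge type inequality \cite[Theorem 1.6.1]{Laz04} gives
$$h(-K_X)^e=(-K_{X'})^e\leq\left(-K_{X'}\cdot (H')^{e-1}\right)^e\leq M^e.$$
Thus $h\leq M^{2d}$.
\end{proof}

\subsection{Special sets}\label{subsec: sets}

From now on, $\Gamma\subset[0,1]$ is a set such that
\begin{equation}\label{eq: gamma}
0,1\in\Gamma,\qquad(\Gamma+\Gamma)\cap[0,1]\subset\Gamma,\qquad\partial\Gamma\subset\{1\}.
\end{equation}
In particular, $\Gamma\cap[0,u]$ is finite for each $u<1$. As in \cite[Section 3]{Nak16}, we regard coefficients as affine functions of a parameter $s$.

\begin{defn}
Let $\Dd$ be the set of functions
$$\ell(s)=\frac{m-1+\gamma+ks}{m},\qquad m\in\Nn^+,\ \gamma\in\Gamma,\ k\in\Nn.$$
For $t\in(0,1)$, a \emph{$t$-triple} $(X,L,S)$ consists of a normal projective variety $X$ and two $\Rr$-divisors $L$ and $S\neq0$, such that
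\begin{enumerate}
\item the function $s\mapsto\mult_E(L+sS)$ lies in $\Dd$ for every prime divisor $E$ on $X$, and
\item $(X,L+tS)$ is lc and $K_X+L+tS\equiv0$.
\end{enumerate}
\end{defn}

The next computation is standard, cf. \cite{MP04} and \cite[Section 3]{PS09}.

\begin{lem}\label{lem: sum}
Let $\ell$ be a finite sum of elements of $\Dd$ such that $\ell(t)\leq1$ for some $t>0$. Then $\ell\in\Dd$, and $\frac{m-1+\ell}{m}\in\Dd$ for all $m\in\Nn^+$.
\end{lem}

\begin{proof}
Write $\ell=\sum_i\frac{m_i-1+\gamma_i+k_is}{m_i}$. If two of the $m_i$ exceed $1$, then those two summands are the constant $\frac12$ and the others vanish, so $\ell=1\in\Dd$. Otherwise we may assume that $m_i=1$ for $i\geq2$. Then $\ell=\frac{m_1-1+\gamma+ks}{m_1}$ with $k\in\Nn$ and $\gamma=\gamma_1+m_1\sum_{i\geq2}\gamma_i$. Since $\ell(t)\leq1$, we have $\gamma\leq1$, so $\gamma\in\Gamma$. Finally, passing from $\ell\in\Dd$ to $\frac{m-1+\ell}{m}$ multiplies the denominator by $m$ and keeps $\gamma$ and $k$.
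\end{proof}

\begin{thm}[{\cite[Theorems 1.1, 1.11, Lemmas 11.2, 11.4, Proposition 11.5]{HMX14}}]\label{thm: hmx}
Let $d\in\Nn^+$ and $t\in(0,1)$.
\begin{enumerate}
\item The set $\lct(d,\Gamma)$ satisfies the ACC and contains $\lct(d-1,\Gamma)$. Moreover, $\partial\lct(d,\Gamma)=\lct(d-1,\Gamma)\setminus\{1\}$.
\item If there is a $t$-triple of dimension $d-1$, then $t\in\lct(d,\Gamma)$.
\item If $d\geq2$ and $t\in\lct(d,\Gamma)$, then there is a $t$-triple $(X,L,S)$ of dimension at most $d-1$ such that $(X,L+tS)$ is klt.
\end{enumerate}
\end{thm}

By Lemma \ref{lem: sum}, the pairs $(X,L+tS)$ given by $t$-triples of dimension $n$ are exactly the members of the class $\mathfrak N_n(\Gamma,t)$ of \cite[Section 11]{HMX14}. For $d=1$, statement (1) is clear from
\begin{equation}\label{eq: dim one}
\lct(1,\Gamma)=\left\{\frac{1-\gamma}{k}\;\middle|\;\gamma\in\Gamma,\ k\in\Nn^+\right\}.
\end{equation}

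\section{Standardization of log canonical thresholds}

The following lemma plays the role of \cite[Lemma 4.1]{LMX24}. We need it only for ample $S$, where it is a direct consequence of adjunction.

\begin{lem}\label{lem: adjunction}
Let $(X,L,S)$ be a $c$-triple of dimension $e$ such that $S$ is $\Qq$-Cartier and ample. Assume that $\lfloor L\rfloor$ has a component $T$. Then:
\begin{enumerate}
\item $c\in\lct(e,\Gamma)$.
\item If $\lfloor L\rfloor$ has another component $T'$ which is $\Qq$-Cartier and ample, then $c\in\lct(e-1,\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $(X,L+cS)$ is lc, we can write $L+sS=T+\sum\ell_i(s)B_i$, where the $B_i\neq T$ are distinct prime divisors and $0\neq\ell_i\in\Dd$.

If $e=1$, then $X=\mathbb P^1$, and $\ell:=\sum\ell_i$ has positive slope and satisfies $\ell(c)=1$. By Lemma \ref{lem: sum}, $c=\frac{1-\gamma}{k}$ for some $\gamma\in\Gamma$ and $k\in\Nn^+$, which proves (1). As $\ell(0)<1$, case (2) does not occur.

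Let $e\geq2$, and let $W$ be the normalization of $T$. Define $K_W+L_W:=(K_X+L)|_W$ by adjunction, and put $S_W:=S|_W$. Then $S_W$ is ample, $(W,L_W+cS_W)$ is lc, and $K_W+L_W+cS_W\equiv0$. Let $Q$ be a prime divisor on $W$. By the formula for the different \cite[16.6, 16.7]{Kol92}, either $\mult_Q(L_W+sS_W)$ is the constant $1$, or
$$\mult_Q(L_W+sS_W)=\frac{m-1+\sum n_i\ell_i(s)}{m},$$
where $m\in\Nn^+$, $n_i\in\Nn$, and $n_i>0$ whenever $B_i$ contains the image of $Q$. The value at $s=c$ is at most $1$, so this function lies in $\Dd$ by Lemma \ref{lem: sum}. Hence $(W,L_W,S_W)$ is a $c$-triple, and Theorem \ref{thm: hmx}(2) gives (1).

In case (2), $T'|_W$ is effective and non-zero. By the same formula, its components have coefficient $1$ in $L_W$. So (2) follows by applying (1) to $(W,L_W,S_W)$.
\end{proof}

\begin{thm}\label{thm: general}
Let $\Gamma\subset[0,1]$ be a standardized set which satisfies \eqref{eq: gamma}. Then $\lct(d,\Gamma)$ is standardized for every $d\in\Nn$.
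\end{thm}

\begin{proof}
\textbf{Step 1}. We reduce to a statement at one point $c$, and fix the constants.

\smallskip

The set $\Gamma$ is standardized near $1$ and is finite outside any neighborhood of $1$. Hence there is a finite set $R\subset\Rr$ with
\begin{equation}\label{eq: R}
\{1-\gamma\mid\gamma\in\Gamma\}\subset\left\{\frac bn\;\middle|\;b\in R,\ n\in\Nn^+\right\}.
\end{equation}
By Theorem \ref{thm: hmx}(1), $\lct(d,\Gamma)$ is closed, $\partial^j\lct(d,\Gamma)=\lct(d-j,\Gamma)\setminus\{1\}$ for $1\leq j\leq d$, and $\partial^{d+1}\lct(d,\Gamma)=\emptyset$. Moreover, any set is standardized near a point at which it does not accumulate. It is therefore enough to show, for all $d\geq1$, that $\lct(d,\Gamma)$ is standardized near each $c\in\partial\lct(d,\Gamma)\setminus\partial^2\lct(d,\Gamma)$.

If $d=1$, then $c=0$, and we conclude by \eqref{eq: dim one} and \eqref{eq: R}. So let $d\geq2$. Since $0\in\lct(d-2,\Gamma)$, Theorem \ref{thm: hmx}(1) gives
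\begin{equation}\label{eq: c}
0<c<1\qquad\text{and}\qquad c\notin\lct(e,\Gamma)\quad\text{for all }e\leq d-2.
\end{equation}
By the ACC, we only have to consider thresholds slightly larger than $c$.

Put $\Phi:=\{\ell(c)\mid\ell\in\Dd\}\cap[0,1]$. For $u<1$, the inequality $\frac{m-1+\gamma+kc}{m}\leq u$ bounds $m$ and $k$ and implies $\gamma\leq u$. Thus $\Phi\cap[0,u]$ is finite, and $\Phi$ satisfies the DCC. We choose, in this order:
\begin{itemize}
\item the finite set $\Lambda$ of Theorem \ref{thm: complement} for $d$ and $\Phi$;
\item $\epsilon=\frac1q$, with $q\in\Nn^+$, smaller than every positive element of $\Lambda$ (note that $1-\epsilon\in\Phi$);
\item the integer $M$ of Theorem \ref{thm: bab} for $d$ and $\epsilon$, and $r:=q!\,M!\,(M^{2d})!$;
\item the least positive element $\eta$ of the finite set $\{1-\alpha-\beta\mid\alpha\in\Lambda,\ \beta\in\Phi\cap[0,1-\epsilon]\}$.
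\end{itemize}
These depend only on $d,\Gamma$, and $c$. In the rest of the proof, $t\in\lct(d,\Gamma)$ satisfies
\begin{equation}\label{eq: t}
c<t<\min\left\{1,\ c+\frac{c\eta}{M}\right\}.
\end{equation}

\medskip

\noindent\textbf{Step 2}. We construct an $\epsilon$-lc Mori fiber space $V\to Z$.

\smallskip

By Theorem \ref{thm: hmx}(3), there is a $t$-triple $(X,L,S)$ such that $\dim X\leq d-1$ and $(X,B:=L+tS)$ is klt. Only finitely many prime divisors $E$ over $X$ have $a(E,X,B)<\epsilon$ \cite[Proposition 2.36]{KM98}. By \cite[Corollary 1.4.3]{BCHM10}, there is a projective birational morphism $Y\to X$, with $Y$ $\Qq$-factorial, which extracts precisely the exceptional ones among them. Summing over all these divisors, exceptional or not, we set
$$T_Y:=\sum E\qquad\text{and}\qquad A_Y:=\sum a(E,X,B)E.$$
Since $(X,B)$ is klt, $A_Y$ is effective with support $T_Y$. Let $L_Y$ and $S_Y$ be the strict transforms of $L$ and $S$ with the components of $T_Y$ deleted, and put
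$$B_Y:=T_Y-A_Y+L_Y+tS_Y,\qquad\Delta_Y:=(1-\epsilon)T_Y+L_Y+cS_Y.$$
Then $K_Y+B_Y$ is the pullback of $K_X+B$, the coefficients of $\Delta_Y$ lie in $\Phi$, and
\begin{equation}\label{eq: difference}
-(K_Y+\Delta_Y)\equiv B_Y-\Delta_Y=(\epsilon T_Y-A_Y)+(t-c)S_Y\geq0.
\end{equation}
The pair $(Y,\Delta_Y)$ is $\epsilon$-lc. Indeed, the components of $T_Y$ have log discrepancy $\epsilon$, and any other prime divisor $E$ over $Y$ has $a(E,Y,\Delta_Y)\geq a(E,X,B)\geq\epsilon$.

The support of $B_Y-\Delta_Y$ contains the strict transform of $\Supp S\neq\emptyset$, so $K_Y+\Delta_Y$ is not pseudo-effective. By \cite[Corollary 1.3.3]{BCHM10}, some $(K_Y+\Delta_Y)$-MMP $Y\dashrightarrow V$ ends with a Mori fiber space $V\to Z$. We use the subscript $V$ for pushforwards from $Y$. The variety $V$ is $\Qq$-factorial, and $(V,\Delta_V)$ is $\epsilon$-lc because the MMP does not decrease log discrepancies. Since $K_Y+B_Y\equiv0$, the negativity lemma shows that $K_V+B_V\equiv0$ and
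\begin{equation}\label{eq: crepant}
a(E,V,B_V)=a(E,X,B)\quad\text{for every prime divisor $E$ over $X$.}
\end{equation}

\medskip

\noindent\textbf{Step 3}. We show that $Z$ is a point, that $T_V$ is a prime divisor, and that $T_V+L_V+cS_V$ is a complement of $(V,\Delta_V)$ as in Theorem \ref{thm: complement}.

\smallskip

Let $F$ be a general fiber of $V\to Z$, and let $e:=\dim F$. We use the subscript $F$ for restrictions from $V$. Restriction discards the vertical components of our divisors and preserves the other coefficients. So $(F,\Delta_F)$ is an $\epsilon$-lc log Fano pair with coefficients in $\Phi$. Take $B^+\geq\Delta_F$ as in Theorem \ref{thm: complement} and $H$ as in Theorem \ref{thm: bab}, and write $\deg D:=D\cdot H^{e-1}$.

Each component of $T_F$ has log discrepancy at most $\epsilon$ with respect to $(F,B^+)$. By the choice of $\epsilon$, this log discrepancy is $0$. Therefore
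$$B^+=T_F+L_F+cS_F+G,$$
where $G\geq0$ has no common component with $T_F$. A component $E$ of $G$ has coefficient $1-a(E,F,B^+)-\mult_E\Delta_F$, which is at least $\eta$. On the other hand, $B^+\equiv-K_F\equiv B_F$ gives
\begin{equation}\label{eq: degrees}
\deg T_F+c\deg S_F\leq M\qquad\text{and}\qquad G+A_F\equiv(t-c)S_F.
\end{equation}
By \eqref{eq: t}, $\deg G\leq(t-c)\frac Mc<\eta$. Hence $G=0$ and $A_F\equiv(t-c)S_F$.

In particular, $T_F=0$ if and only if $S_F=0$. They cannot both vanish, since the ample divisor $-(K_F+\Delta_F)$ is numerically equivalent to $B_F-\Delta_F$, which is supported on $T_F+S_F$ by \eqref{eq: difference}. So both are non-zero, and $S_F$ is ample because $\rho(V/Z)=1$.

We can now apply Lemma \ref{lem: adjunction} to the $c$-triple $(F,T_F+L_F,S_F)$. Part (1) and \eqref{eq: c} force $e=d-1$. Thus $Z$ is a point, $F=V$, and $\rho(V)=1$. Every prime divisor on $V$ is then ample, so part (2) and \eqref{eq: c} show that $T_V$ is prime.

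\medskip

\noindent\textbf{Step 4}. We establish \eqref{eq: idea} and evaluate it at a pole.

\smallskip

Let $\lambda:=\deg S_V/\deg T_V$, so that $S_V-\lambda T_V\equiv0$. The divisor $A_V\equiv(t-c)S_V$ is a multiple of the prime divisor $T_V$. Hence $A_V=(t-c)\lambda T_V$, and
$$B_V-B^+=(t-c)(S_V-\lambda T_V).$$
Each coefficient of $S_V$ has the form $\frac km$ with $\frac{m-1}{m}\leq1-\epsilon$, that is, with $m\leq q$. So $q!\,S_V$ is integral. By \eqref{eq: degrees}, $\deg T_V$ is a positive integer not exceeding $M$. It follows that $q!\,M!\,(S_V-\lambda T_V)$ is integral. By Lemma \ref{lem: torsion}, $r(S_V-\lambda T_V)=\divv(\varphi)$ for some $\varphi\in\mathbb C(V)=\mathbb C(X)$. This proves \eqref{eq: idea}.

The function $\varphi$ vanishes along $S_V\neq0$, so it is not constant. As $X$ is normal and projective, there is a prime divisor $E$ \emph{on $X$} with $p:=-\ord_E\varphi\in\Nn^+$. Write
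$$\mult_E(L+sS)=\frac{m-1+\gamma+ks}{m}\qquad\text{and}\qquad\alpha:=a(E,V,B^+)\geq0,$$
where $m\in\Nn^+$, $\gamma\in\Gamma$, and $k\in\Nn$. By \eqref{eq: crepant} and \eqref{eq: idea},
$$\frac{1-\gamma-kt}{m}=a(E,X,B)=a(E,V,B_V)=\alpha+\frac{(t-c)p}{r}.$$
In particular $\alpha<1$, so $\alpha\in\Lambda$. Solving for $t-c$, we obtain
\begin{equation}\label{eq: formula}
t-c=\frac{r\nu}{rk+mp},\qquad\text{where}\quad\nu:=1-\gamma-(kc+m\alpha).
\end{equation}
The denominator is a positive integer, and $\nu>0$ because $t>c$.

If $kc+m\alpha=0$, then $\nu=\frac bn$ with $b\in R$ and $n\in\Nn^+$, by \eqref{eq: R}. Otherwise $kc+m\alpha\in(0,1)$. As $\Lambda$ is finite, only finitely many numbers of this form lie in $(0,1)$. For each of them, only finitely many $\gamma\in\Gamma$ satisfy $\gamma<1-(kc+m\alpha)$. So in this case $\nu$ lies in a finite set $R'$ which does not depend on $t$. By \eqref{eq: formula}, every $t\in\lct(d,\Gamma)$ satisfying \eqref{eq: t} belongs to
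$$\left\{c+\frac{rb}{n}\;\middle|\;b\in R\cup R',\ n\in\Nn^+\right\}.$$
Hence $\lct(d,\Gamma)$ is standardized near $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $\Gamma=\{0,1\}$ in Theorem \ref{thm: general}.
\end{proof}

\end{document}
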